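\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A Barbosa--do Carmo identity in Heisenberg space]{A Barbosa--do Carmo identity in Heisenberg space\\ and a short solution of its isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinar and Mira recently proved that closed weakly stable constant mean curvature surfaces in the Riemannian Heisenberg space $\Nil$ are embedded rotational spheres. We give a short direct proof. On every closed constant mean curvature surface we exhibit a function whose second variation is exactly minus a weighted squared $L^2$ norm of the Abresch--Rosenberg differential. The argument is the same for every genus, and it uses neither Gauss--Bonnet nor the classification of constant mean curvature spheres. It only requires the surface to have Morse index at most one.
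\end{abstract}

\maketitle

\section{Introduction}

Up to homothety, the Heisenberg space $\Nil$ is $\R^3$ with the left-invariant metric
\[
dx^2+dy^2+(dz+y\,dx-x\,dy)^2 .
\]
Let $\Sigma$ be a closed oriented surface immersed in $\Nil$, with unit normal $N$, shape operator $S=-\overline\nabla N$ and constant mean curvature (CMC) $H=\frac12\operatorname{tr}S$. Its Jacobi operator and index form are
\[
L=\Delta+P,\qquad P=|S|^2+\Ric(N),\qquad Q(u,v)=-\int uLv .
\]
Integrals without limits are taken over $\Sigma$ with respect to area. The surface is \emph{weakly stable} if $Q(u,u)\ge0$ whenever $\int u=0$. Its \emph{index} is the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $Q$ is negative definite. A weakly stable surface has index at most one, because every two-dimensional space of functions contains a nonzero function of integral zero.

Put $\zeta=x+iy$. For $H>0$, let $\mathcal S_H$ be the image of the unit sphere $\mathbb S^2\subset\C\times\R$ under the map
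\begin{equation}\label{sphere}
\Phi_H(n,\nu)=(\zeta,z)=\left(-\frac{n}{H-i\nu},\ -\int_0^\nu\frac{H(H^2+1)}{(H^2+t^2)^2}\,dt\right).
\end{equation}
This map is injective, since $z$ determines $\nu$ and then $\zeta$ determines $n$. Its image is invariant under the rotations about the $z$-axis, which are isometries of $\Nil$.

\begin{theorem}\label{main}
A closed CMC surface immersed in $\Nil$ with index at most one is embedded, and is a left translate of a rotational sphere $\mathcal S_H$. In particular, this holds for every closed weakly stable CMC surface.
\end{theorem}

\begin{corollary}\label{iso}
The isoperimetric regions of $\Nil$ are exactly the left translates of the balls bounded by the spheres $\mathcal S_H$. Up to translation, there is exactly one of each volume.
\end{corollary}

\subsection*{Previous results}
Tomter \cite{To} described the rotational CMC spheres of $\Nil$, which are the $\mathcal S_H$ up to translation, and showed that they are isoperimetric for small volumes. Abresch and Rosenberg \cite{AR} found a holomorphic quadratic differential on CMC surfaces in $\Nil$ and deduced that all CMC spheres are rotational. Torralbo and Urbano \cite{TU} proved that these spheres are weakly stable, and that a closed weakly stable CMC surface with $H^2\ge3$ is a sphere or an embedded torus.

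The weakly stable case of Theorem~\ref{main}, and Corollary~\ref{iso}, are due to Espinar and Mira \cite{EM}. Their proof, the only previous one we know, rules out positive genus. It establishes a weighted Gauss--Bonnet formula and applies it three times. A first test function and an integral Cauchy--Schwarz estimate bound the mean of $\ip{N}{\partial_z}^2$. A second test function, a second Cauchy--Schwarz estimate and a comparison of quadratic polynomials then give a contradiction. The Abresch--Rosenberg theorem settles genus zero.

\subsection*{What is new}
We replace that chain of estimates by an exact identity. Let
\begin{equation}\label{test}
\begin{gathered}
\nu=\ip{N}{\partial_z},\qquad \phi=\ip{x\partial_x+y\partial_y+2z\partial_z}{N},\\
\psi=\phi+\frac1H\Bigl(1+(H^2+1)\frac{\nu}{H}\arctan\frac{\nu}{H}\Bigr).
\end{gathered}
\end{equation}
We show that, on every closed CMC surface,
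\[
Q(\psi,\psi)=-\int(3+\nu^4)|\rho|^2,\qquad |Q(\phi,\psi)|\le\int|\rho| ,
\]
where $|\rho|$ is the norm of the Abresch--Rosenberg differential divided by $H^2+\nu^2$. Since $Q(\phi,\phi)=-\int(3+\nu^4)$, the index is at least two unless $\rho\equiv0$. The equation $\rho\equiv0$ integrates directly to \eqref{sphere}.

This is the analogue of the proof of Barbosa and do Carmo \cite{BC} in $\R^3$. There the function $1+H\ip{X}{N}$, with $X$ the position vector, has second variation $-\int|S-HI|^2$. Our identity takes three integrations by parts, and the only estimate is a pointwise arithmetic--geometric mean inequality. We do not use Gauss--Bonnet, the holomorphicity of the differential, or the Abresch--Rosenberg theorem. The extension from weak stability to index one is also new, as far as we know.

\subsection*{Sources of the ideas}
The formulas for $\phi$ in Lemma~\ref{dil} are from \cite{EM}, and we reprove them. That paper also combines $\phi$ with a function of $\nu$, namely the function $f=1+\frac\nu H\arctan\frac\nu H$ of \cite{TU}. We use $(H^2+1)f-H^2$ instead, because this makes $\psi$ vanish on $\mathcal S_H$. In the sub-Riemannian setting, Chen, Kao and Lien \cite{CKL1,CKL2} likewise test with the dilation speed of the model sphere, written as a function of the normal angle. They also recover the centre of the model sphere from a point and its normal, as we do in Section~\ref{rigid}. For the approximating Riemannian metrics they obtain estimates with error terms. The fact that $\rho\equiv0$ characterizes rotational spheres is known \cite{AR}, \cite[Proposition~4]{BT}. We include a short proof, so that Theorem~\ref{main} rests only on the standard variation formulas.

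\section{Preliminaries}

\subsection*{Structure equations}
The left-invariant frame $E_1=\partial_x-y\partial_z$, $E_2=\partial_y+x\partial_z$, $\xi=\partial_z$ is orthonormal, and we declare it positively oriented. We identify a vector field $W$ with its triple of components in this frame, and write $dW$ for the componentwise derivative. The only nonzero bracket is $[E_1,E_2]=2\xi$, so the Koszul formula gives
\begin{equation}\label{conn}
\overline\nabla_YW=dW(Y)+\bigl(Y-2\ip Y\xi\xi\bigr)\times W,\qquad \Ric=\operatorname{diag}(-2,-2,2).
\end{equation}
On $\Sigma$ put $T=\xi-\nu N$ and $JY=N\times Y$. Taking $W=N$ and $W=\xi$ in \eqref{conn}, we get for tangent $Y$
\begin{equation}\label{dN}
dN(Y)=-(S-J)Y-2\ip YT JT,\qquad \nabla_YT=\nu(S-J)Y .
\end{equation}
The $\xi$-component of the first equation and traces of the second give
\begin{equation}\label{basic}
\nabla\nu=-(S+J)T,\qquad \Div T=2H\nu,\qquad \Div JT=2\nu .
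\end{equation}
Also $\Ric(N)=4\nu^2-2$, and $L\nu=0$ because $\xi$ is a Killing field.

\subsection*{Dilations}

\begin{lemma}\label{dil}
On a closed CMC surface, for every $u\in C^\infty(\Sigma)$,
\begin{align}
2H\int\phi&=-\int(3-\nu^2),\label{mink}\\
Q(\phi,u)&=\int\bigl(2\nu\ip{\nabla u}{T}+2H(1+\nu^2)u\bigr),\label{phiu}\\
Q(\phi,\phi)&=-\int(3+\nu^4).\label{phiphi}
\end{align}
\end{lemma}

\begin{proof}
The flow $(e^tx,e^ty,e^{2t}z)$ of $D=x\partial_x+y\partial_y+2z\partial_z$ multiplies the coframe dual to $E_1,E_2,\xi$ by $e^t,e^t,e^{2t}$. Hence $\Div D=4$, and on any surface the flow multiplies the components of $N\,dA$ by $e^{3t},e^{3t},e^{2t}$. Differentiating at $t=0$,
\begin{equation}\label{flow}
(dA)^{\boldsymbol\cdot}=(3-\nu^2)\,dA,\qquad \dot\nu=-\nu(1-\nu^2).
\end{equation}
By the first variation of area, every closed oriented surface, with mean curvature function $h$, therefore satisfies $-2\int h\phi=\int(3-\nu^2)$. This proves \eqref{mink}.

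Write this general identity as
\[
2\int(H-h)\phi=\int(3-\nu^2)+2H\int\phi ,
\]
and differentiate it along any variation of $\Sigma$ with normal speed $u$, keeping the number $H$ fixed. On $\Sigma$ we have $h=H$ and $2\dot h=Lu$. The flux $\int\phi$ of $D$ has derivative $\int u\Div D=4\int u$. Thus
\[
Q(\phi,u)=\Bigl(\int(3-\nu^2)\Bigr)^{\boldsymbol\cdot}+8H\int u .
\]
For the variation field $uN$ we have $(dA)^{\boldsymbol\cdot}=-2Hu\,dA$ and $\dot\nu=\ip{-\nabla u}{\xi}+u\ip{N}{\overline\nabla_N\xi}=-\ip{\nabla u}{T}$. This gives \eqref{phiu}. For the variation field $D$, \eqref{flow} and \eqref{mink} give
\[
Q(\phi,\phi)=\int\bigl(2\nu^2(1-\nu^2)+(3-\nu^2)^2-4(3-\nu^2)\bigr)=-\int(3+\nu^4).\qedhere
\]
\end{proof}

By \eqref{mink}, $H\ne0$, and we choose $N$ so that $H>0$. (Nothing was lost by assuming $\Sigma$ oriented: a one-sided CMC surface is minimal, and its double cover would violate \eqref{mink}.)

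\subsection*{Pointwise identities}
From now on we write
\[
a=H^2+1,\qquad b=H^2+\nu^2,\qquad m=|T|^2=1-\nu^2=a-b,\qquad Z=HT+JT .
\]
By \eqref{basic}, $\Div Z=2a\nu$.

Identify a tangent plane of $\Sigma$ isometrically with $\C$ so that $J=i$. Then $SY=HY+\sigma\overline Y$ for some $\sigma\in\C$. Define
\[
\rho=\frac{(H-i)\sigma+T^2}{b},\qquad \lambda=\re\bigl(\rho\,\overline T^{\,2}\bigr).
\]
(The number $b\bar\rho$ is the coefficient of the Abresch--Rosenberg differential.) Changing the identification multiplies $T$ by some $e^{i\alpha}$, and $\sigma$ and $\rho$ by $e^{2i\alpha}$. So $|\rho|^2$ and $\lambda$ are well-defined smooth functions on $\Sigma$, and $|\lambda|\le|\rho|$.

\begin{lemma}
At every point of $\Sigma$,
\begin{align}
\ip{\nabla\nu}{Z}&=-b(m+\lambda),\label{p1}\\
a|\nabla\nu|^2&=b^2\bigl(m(1+|\rho|^2)+2\lambda\bigr),\label{p2}\\
bP+2|\nabla\nu|^2&=2b^2(1+|\rho|^2).\label{p3}
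\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic}, $\nabla\nu=-(H+i)T-\sigma\overline T$. Since $(H-i)\sigma=b\rho-T^2$,
\[
(H-i)\nabla\nu=-aT-b\rho\overline T+mT=-b\,(T+\rho\overline T).
\]
The inner product with $T$ gives \eqref{p1}, and the squared modulus gives \eqref{p2}. Next, $P=2H^2+2|\sigma|^2+4\nu^2-2=2(a-2m+|\sigma|^2)$ and $a|\sigma|^2=b^2|\rho|^2-2b\lambda+m^2$. As $a^2-2am+m^2=b^2$, we get
\[
aP=2b^2(1+|\rho|^2)-4b\lambda .
\]
Multiply this by $b$ and add twice \eqref{p2}. The terms in $\lambda$ cancel, and $b+m=a$ gives \eqref{p3}.
\end{proof}

\section{The identity}

\begin{proposition}\label{key}
On every closed CMC surface in $\Nil$, the functions in \eqref{test} satisfy
\[
Q(\phi,\psi)=\int m\lambda,\qquad Q(\psi,\psi)=-\int(3+\nu^4)|\rho|^2 .
\]
Consequently, for all $s,t\in\R$,
\begin{equation}\label{neg}
Q(s\phi+t\psi,\,s\phi+t\psi)\le-2\int\bigl(s^2+t^2|\rho|^2\bigr).
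\end{equation}
\end{proposition}

\begin{proof}
Primes denote derivatives with respect to $\nu$. We have $\psi=\phi+g/H$, where
\[
g=1+\nu\Theta,\qquad \Theta=\frac aH\arctan\frac\nu H,\qquad \Theta'=\frac ab .
\]
We will use twice that $2(1+\nu^2)+m^2=3+\nu^4$.

\smallskip
\emph{Computation of $Q(\phi,g)$.} The function $\Gamma=(\nu^2-H^2)\Theta+a\nu$ satisfies $\Gamma'=2\nu\Theta+2a\nu^2/b=2\nu g'$. So \eqref{phiu} and $\Div T=2H\nu$ give
\begin{align*}
Q(\phi,g)&=\int\bigl(\ip{\nabla\Gamma}{T}+2H(1+\nu^2)g\bigr)=2H\int\bigl((1+\nu^2)g-\nu\Gamma\bigr)\\
&=H\int\bigl(2(1+\nu^2)+2a\nu(\Theta-\nu)\bigr).
\end{align*}
Since $2a\nu=\Div Z$ and $(\Theta-\nu)'=m/b$, \eqref{p1} gives
\[
\int 2a\nu(\Theta-\nu)=-\int\frac mb\ip{\nabla\nu}{Z}=\int(m^2+m\lambda).
\]
Therefore
\begin{equation}\label{phig}
Q(\phi,g)=H\int(3+\nu^4+m\lambda).
\end{equation}

\smallskip
\emph{Computation of $Q(g,g)$.} For any smooth $k=k(\nu)$, multiplying $L\nu=0$ by $k$ and integrating gives $\int P\nu k=\int k'|\nabla\nu|^2$. Hence
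\[
-Q(g,g)=\int\bigl(Pg^2-g'^2|\nabla\nu|^2\bigr)=\int\bigl((g^2-\nu k)P+(k'-g'^2)|\nabla\nu|^2\bigr).
\]
Take $k=2\Theta+\nu\Theta^2+(1-H^2)\nu/b$. The arctangents cancel:
\begin{align*}
g^2-\nu k&=1-\frac{(1-H^2)\nu^2}{b}=\frac{H^2(1+\nu^2)}{b},\\
k'-g'^2&=\frac{2ab-a^2\nu^2+(1-H^2)(H^2-\nu^2)}{b^2}=\frac{H^2\bigl(2(1+\nu^2)+am\bigr)}{b^2}.
\end{align*}
By \eqref{p3} and \eqref{p2},
\begin{equation}\label{gg}
\begin{aligned}
Q(g,g)&=-H^2\int\Bigl((1+\nu^2)\,\frac{bP+2|\nabla\nu|^2}{b^2}+m\,\frac{a|\nabla\nu|^2}{b^2}\Bigr)\\
&=-H^2\int\bigl((3+\nu^4)(1+|\rho|^2)+2m\lambda\bigr).
\end{aligned}
\end{equation}

\smallskip
The two formulas for $\psi=\phi+g/H$ follow from \eqref{phiphi}, \eqref{phig} and \eqref{gg} by bilinearity. Together with \eqref{phiphi}, they give
\[
Q(s\phi+t\psi,\,s\phi+t\psi)=-\int\Bigl((3+\nu^4)\bigl(s^2+t^2|\rho|^2\bigr)-2st\,m\lambda\Bigr).
\]
Finally, $2st\,m\lambda\le2|st||\rho|\le s^2+t^2|\rho|^2$, which proves \eqref{neg}.
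\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{iso}}\label{rigid}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X\colon\Sigma\to\Nil$ be a closed CMC immersion of index at most one. By \eqref{phiphi}, each component contributes at least one to the index, so $\Sigma$ is connected. If $\rho\not\equiv0$, the right side of \eqref{neg} is negative for all $(s,t)\ne(0,0)$, and the index is at least two. Hence $\rho\equiv0$. It remains to integrate this equation.

The set $\{T\ne0\}$ is dense: on an open set where $T=0$ we would have both $\nu^2=1$ and $2H\nu=\Div T=0$. On this dense set, $Z$ and $JZ$ span the tangent plane. From $\rho=0$ we get $\sigma\overline Z=-T^2\overline T=-mT$. Since $(H-i)Z=aT$, it follows that
\[
(S-J)Z=bT,\qquad (S-J)JZ=(a+m)JT .
\]
As $\ip ZT=Hm$ and $\ip{JZ}{T}=-m$, equation \eqref{dN} gives
\[
dN(Z)=-bT-2Hm\,JT,\qquad dN(JZ)=-b\,JT .
\]

From here on, complex numbers describe the $(E_1,E_2)$-components of vectors. Write $N=(n,\nu)\in\C\times\R$. Then $|n|^2=m$, $T=(-\nu n,m)$ and $JT=N\times\xi=(-in,0)$. The $\C$-component of a vector $Y$ is $d\zeta(Y)$. So we have the following table.
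\[
\begin{array}{c|ccc}
Y& d\zeta(Y)& dn(Y)& d\nu(Y)\\ \hline
Z& -(H\nu+i)\,n& (b\nu+2iHm)\,n& -bm\\
JZ& -i(H+i\nu)\,n& ib\,n& 0
\end{array}
\]
Let $w=n/(H-i\nu)=(H+i\nu)n/b$, so that $(H-i\nu)\,dw=dn+iw\,d\nu$. Using
\begin{equation}\label{fact}
(H-i\nu)(H\nu+i)=a\nu+iHm,
\end{equation}
we find
\[
dw(Z)=\frac{(a\nu+iHm)\,n}{H-i\nu}=-d\zeta(Z),\qquad dw(JZ)=\frac{ib\,n}{H-i\nu}=-d\zeta(JZ).
\]
Thus $\zeta+w$ is constant on $\Sigma$. Left translations preserve $(n,\nu)$ and add an arbitrary constant to $\zeta$, so we may assume $\zeta=-w$. Then $\bar\zeta n=-m(H-i\nu)/b$.

The form dual to $\xi$ is $dz-\im(\bar\zeta\,d\zeta)$, so $dz(Y)=\ip YT+\im\bigl(\bar\zeta\,d\zeta(Y)\bigr)$. By the table and \eqref{fact},
\[
dz(Z)=Hm+\frac{Hm^2}{b}=\frac{Ham}{b},\qquad dz(JZ)=-m+m=0 .
\]
That is, $dz=-Ha\,b^{-2}\,d\nu$. After a vertical translation we therefore have $X=\Phi_H\circ N$, with $\Phi_H$ as in \eqref{sphere} and $N=(n,\nu)\colon\Sigma\to\mathbb S^2$.

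Since $X$ is an immersion, $N$ is a local diffeomorphism. It is thus a covering of $\mathbb S^2$, and hence a diffeomorphism. As $\Phi_H$ is injective, $X$ is an embedding with image $\mathcal S_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iso}]
We use the standard existence and regularity theorem: in a noncompact homogeneous Riemannian $3$-manifold, isoperimetric regions exist for every volume $V>0$, and each is, up to a null set, a bounded open set with smooth boundary \cite{Mo1,Mo2}. The boundary has constant mean curvature and is weakly stable \cite{BCE}. By Theorem~\ref{main}, it is a translate of some $\mathcal S_H$.

On $\mathcal S_H$ we have $|\zeta|^2=m/b$ and $dz=-Ha\,b^{-2}\,d\nu$. Substituting $\nu=Hs$, the enclosed volume is
\[
V(H)=\pi\int_{-1}^1\frac{Ham}{b^3}\,d\nu=2\pi\Bigl(\frac1{H^2}+\frac1{H^4}\Bigr)\int_0^{1/H}\frac{1-H^2s^2}{(1+s^2)^3}\,ds .
\]
This is strictly decreasing in $H$. So the volume of an isoperimetric region determines $H$, which proves uniqueness. Conversely, given $H>0$, an isoperimetric region of volume $V(H)$ exists, and it can only be bounded by a translate of $\mathcal S_H$.
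\end{proof}

\begin{remark}
The test function can be read off from \eqref{sphere}. On $\mathcal S_H$ we have $2Hz=-\Theta-a\nu/b$, so
\[
H\phi=H\re(\bar\zeta n)+2Hz\nu=-\frac{H^2m+a\nu^2}{b}-\nu\Theta=-g .
\]
Thus $\psi$ is the dilation speed of $\Sigma$ minus the dilation speed of $\mathcal S_H$ at the point with the same normal. In $\R^3$ the same recipe gives the Barbosa--do Carmo function $\ip XN+1/H$.
\end{remark}

\begin{thebibliography}{CKL2}

\bibitem[AR]{AR} U. Abresch and H. Rosenberg, \emph{Generalized Hopf differentials}, Mat. Contemp. \textbf{28} (2005), 1--28.

\bibitem[BC]{BC} J. L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. \textbf{185} (1984), 339--353.

\bibitem[BCE]{BCE} J. L. Barbosa, M. do Carmo and J. Eschenburg, \emph{Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. \textbf{197} (1988), 123--138.

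\bibitem[BT]{BT} D. A. Berdinsky and I. A. Taimanov, \emph{Surfaces of revolution in the Heisenberg group and the spectral generalization of the Willmore functional}, arXiv:math/0609325.

\bibitem[CKL1]{CKL1} W.-C. Chen, W.-T. Kao and C.-K. Lien, \emph{Quantitative centre rigidity under Riemannian approximation in Heisenberg groups}, arXiv:2610.03904. See also their \emph{Stable rigidity in the Heisenberg groups}, arXiv:2610.03900.

\bibitem[CKL2]{CKL2} W.-C. Chen, W.-T. Kao and C.-K. Lien, \emph{The sharp isoperimetric inequality in the first Heisenberg group}, arXiv:2610.07632.

\bibitem[EM]{EM} J. M. Espinar and P. Mira, \emph{The isoperimetric problem in the Riemannian Heisenberg $3$-space}, arXiv:2611.08309.

\bibitem[Mo1]{Mo1} F. Morgan, \emph{Geometric Measure Theory: A Beginner's Guide}, 4th ed., Academic Press, 2009, Chapter 13.

\bibitem[Mo2]{Mo2} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

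\bibitem[To]{To} P. Tomter, \emph{Constant mean curvature surfaces in the Heisenberg group}, Proc. Sympos. Pure Math. \textbf{54}, Part 1, Amer. Math. Soc., 1993, 485--495.

\bibitem[TU]{TU} F. Torralbo and F. Urbano, \emph{Compact stable constant mean curvature surfaces in homogeneous $3$-manifolds}, Indiana Univ. Math. J. \textbf{61} (2012), 1129--1156.

\end{thebibliography}

\end{document}
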